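\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alg}{\operatorname{Alg}}

\begin{document}
\title[Rational Target Sets and Graph Products]{Rational Target Sets and
Graph Products of Polycyclic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when rational target sets increase the power of valence
automata over a graph product of polycyclic monoids and infinite cyclic groups.
For graph products of polycyclic monoids alone, they do so unless the ordinary
automata accept exactly the context-free or exactly the recursively enumerable
languages. In particular they do so for any positive number of partially blind
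counters, with or without a pushdown store. When infinite cyclic factors are
allowed, the answer is a decidable condition on the defining graph. Whenever
rational target sets add power, singletons already do. The main tool is a
description of the linear inequalities which a valence automaton can impose on
its input.
\end{abstract}

\maketitle

\section{Introduction}

Many kinds of memory can be modelled by a register holding an element of a
monoid $M$, which a finite automaton updates by multiplication. If the register
must end at the identity, the resulting \emph{valence automata} accept a class of
languages denoted $F_1(M)$. If it may end anywhere in a prescribed rational
subset of $M$, they accept a class $F_{Rat}(M)$. We are concerned with the
question of when the second class is larger.

Fernau and Stiebe \cite{FS} showed that the classes coincide for groups. Render
and Kambites \cite{RK} showed that they coincide for polycyclic monoids of rank
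at least $2$, which model pushdown stores, and differ for the bicyclic monoid $B$,
which models one partially blind counter. Later work treats completely simple and
completely $0$-simple semigroups \cite{RK2} and permutable monoids \cite{SDS}.
Equality for free products of two or more polycyclic monoids follows from closure
properties of context-free word problems \cite{BCP}.

Stacks and counters are combined by forming \emph{graph products}. Graph products
of copies of $B$ and $\Z$, the \emph{graph monoids} of Zetzsche \cite{Z13}, model
Petri nets, pushdown Petri nets, nested stacks of counters and Turing machines.
It is known which of them yield only context-free or only semilinear languages
\cite{BZ}. To our knowledge the effect of target sets on this family has not been
determined.

Our objective is to determine it for every graph product $M$ of polycyclic
monoids and copies of $\Z$. If all the factors are polycyclic, then
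\emph{$F_{Rat}(M)=F_1(M)$ if and only if $F_1(M)$ is the class of context-free
languages or the class of recursively enumerable languages}. The equality and
separation theorems of \cite{RK} are the case of one factor. In general there are
three possibilities. If the automata are Turing-powerful then equality holds. If
they are neither Turing-powerful nor semilinear then it fails. In the semilinear
case it holds exactly when a finite tree associated to $M$ admits what we call a
proper folding. This last condition is delicate: it distinguishes free groups from
polycyclic monoids, although by themselves they define the same languages.
Throughout, automata may make unlimited use of edges which read no input.

The separations rest on a description of the linear inequalities which an
automaton can enforce (Proposition~\ref{duality}). Its starting point is that
accepting paths can be well-quasi-ordered and amalgamated. This idea comes from
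the theory of Petri nets, and was extended to pushdown Petri nets in \cite{LPSS}
and to graph monoids by Anand, Schmitz, Sch\"utze and Zetzsche \cite{ASSZ}. We
need a version in which the inserted loops can be varied separately, and we prove
it in full. Linear algebra was applied to the loops of blind counter automata in
\cite{EKO}, and nested languages were used to separate levels of stacked counters
in \cite{Z15}.

Six sections follow. Section~\ref{prelim} contains definitions and quoted
results. Section~\ref{sim} shows that a proper folding allows target sets to be
removed, and Section~\ref{loops} develops the tool for proving that they cannot
be. This is applied to the non-semilinear case in Section~\ref{wild} and to the
semilinear case in Section~\ref{tame}. Section~\ref{poly} brings in polycyclic
factors and assembles the main result, Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

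An \emph{$M$-automaton} is a finite automaton with edges labelled by elements of
$M\times\Sigma^*$. Multiplying the labels along a path gives its \emph{value} in
$M$ and the word it \emph{reads}. A path from the initial state to a terminal
state is \emph{accepting} if its value lies in the \emph{target set}, which is
$\{1\}$ unless we say otherwise. A subset of $M$ is \emph{rational} if it is a
homomorphic image of a regular language. The classes $F_1(M)$ and $F_{Rat}(M)$
are closed under rational transduction and union.

A \emph{grammar over} a class $\mathcal C$ of languages is defined like a
context-free grammar, except that the right-hand sides of each non-terminal may
form any finite union of languages from $\mathcal C$. We write $\Alg(\mathcal C)$
for the class of languages generated; clearly
$\Alg(\Alg(\mathcal C))=\Alg(\mathcal C)$. A subset of $\Z^d$ is
\emph{semilinear} if it is a finite union of sets $\zeta+\N P$ with $P$ finite,
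where $\N P$ is the submonoid generated by $P$.

Given a finite non-empty simple graph with a monoid at each vertex, the
\emph{graph product} is the free product of these monoids modulo the relations
that monoids at adjacent vertices commute. Suppose each vertex $v$ of a graph
$\Gamma$ is declared a \emph{$B$-vertex} or a \emph{$\Z$-vertex}. Let $M_v$ be
generated by $p_v$ and $q_v$ subject to $p_vq_v=1$, and also to $q_vp_v=1$ in the
second case. The graph product is denoted $M(\Gamma)$. The morphism
$\deg_v:M(\Gamma)\to\Z$ counts occurrences of $p_v$ minus occurrences of $q_v$.

We call $\Gamma$ a \emph{transitive forest} if it has no induced path or cycle on
four vertices. We call it \emph{tame} if, in addition, the neighbours of each
$B$-vertex are pairwise adjacent $\Z$-vertices. We use the following results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] \textup{(Zetzsche \cite{Z21})} If $\Gamma$ is not a transitive forest
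then $F_1(M(\Gamma))$ is the class of recursively enumerable languages.
\item[(ii)] \textup{(Buckheister and Zetzsche \cite{BZ})} All languages in
$F_1(M(\Gamma))$ have semilinear Parikh image if and only if $\Gamma$ is tame.
\item[(iii)] \textup{(\cite{BZ})} For finitely generated monoids,
$F_1(H_1*H_2)\subseteq\Alg(F_1(H_1)\cup F_1(H_2))$.
\end{itemize}
\end{theorem}

By a theorem of Wolk \cite{Wolk}, the vertices of a transitive forest can be
arranged in a tree below an extra root $o$, so that two vertices are adjacent
exactly when one is above the other. We fix such a tree. A \emph{node} is a vertex
or $o$, and it is \emph{branching} if it has at least two children. Let $b(v)$ and
$z(v)$ count the $B$-vertices and $\Z$-vertices on the path from $o$ to $v$
inclusive. The \emph{depth} of $v$ is $d(v)=b(v)+z(v)$, and $h$ denotes the
greatest depth. Let $U_v$ be the direct product of the vertex monoids on this
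path, and let $N_v$ be the free product of the monoids $M_w\times N_w$ over the
children $w$ of $v$. Then $M(\Gamma)=N_o$, and each $U_v\times N_v$ is a submonoid
of it. We take $M_o$ to be trivial.

Suppose $\Gamma$ is tame. The vertices below a $B$-vertex form a chain, so we may
and do choose the tree so that all $B$-vertices are leaves. A \emph{false fork} is
a node whose only child is a $B$-vertex, and a \emph{fork} is a branching node or
a false fork. A \emph{tip} is a leaf whose parent is not a fork. A node is
\emph{strong} if some $B$-vertex lies strictly below it. For $x$ strictly above
$y$, put
\[
\delta(x,y)=\begin{cases}
d(y)-d(x)-\frac12&\text{if $y$ is a tip and $x$ is not strong,}\\
d(y)-d(x)&\text{otherwise.}\end{cases}
\]
Call the root, the forks and the leaves \emph{special}. A \emph{folding} is a map
$f$ from special nodes to special nodes, not necessarily injective, such that
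\begin{itemize}
\item $f$ fixes $o$, and takes forks to forks and leaves to leaves; and
\item if $x$ is strictly above $y$, then $fx$ is strictly above $fy$ and
$\delta(fx,fy)\geq\delta(x,y)$.
\end{itemize}
In particular $d(fy)-d(fx)\geq d(y)-d(x)$. Foldings are closed under composition.
A folding is \emph{proper} if its image contains no false fork and no child of a
false fork.

We finish with two observations on the bicyclic generators $p$ and $q$. The first
adapts the use of the target $qp$ in \cite{RK}, and provides one zero test.

\begin{lemma}\label{test}
For $u,u'\in\{p^2,q^2\}^*$, we have $uqpu'=qp$ in $B$ if and only if $u=u'=1$ in
$B$.
\end{lemma}
\begin{proof}
A word equals $qp$ exactly when it has degree $0$ and the least degree of a prefix
is $-1$. If $uqpu'$ is such a word, then prefixes ending between squares have even,
and hence non-negative, degree. So the minimum is attained at $uq$, and $u=u'=1$.
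The converse is clear.
\end{proof}

\begin{lemma}\label{permanent}
Let $N=H_1*\dots*H_k$ be a free product of graph monoids, and let $p,q$ belong to
a $B$-vertex of $H_1$. Suppose the normal form of $g\neq1$ neither begins nor ends
in $H_1$. Then it is a factor of the normal form of every element of $NpgqN$.
\end{lemma}
\begin{proof}
Projecting to $B$ shows that $p$ has no left inverse and $q$ no right inverse. So
normal forms of elements of $Np$ end in $H_1$, and those of $qN$ begin in $H_1$.
\end{proof}

\section{Removing Target Sets}\label{sim}

In this section $\Gamma$ is tame. Lemma~\ref{permanent} says that a $B$-vertex can
make an error permanent. In a group an error can always be undone, and we need a
substitute. Call an automaton over a group $G$ \emph{clocked} if every edge which
reads input reads one letter and has value $1$, and no path (even the empty one)
from the end of such an edge to the start of such an edge has value $1$. Let
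$F_c(G)$ be the class of languages accepted by clocked $G$-automata.

\begin{lemma}\label{product}
Let $H,H'$ be monoids and $G$ a group.
\begin{itemize}
\item[(i)] If $F_1(H)\subseteq F_1(H')$ then
$F_1(\Z\times H)\subseteq F_1(\Z\times H')$.
\item[(ii)] If $F_1(H)\subseteq F_c(G)$ then
$F_1(\Z\times H)\subseteq F_c(\Z\times G)$.
\item[(iii)] $F_1(G)\subseteq F_c(\Z\times G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is standard (compare \cite{K09}), and (ii) has the same proof. In a
$(\Z\times H)$-automaton, the initial-to-terminal paths with trivial $H$-component
form a language in $F_1(H)$ over the alphabet of edges. Take an automaton of the
required kind for it. Where this would read an edge $e$, let it read the input of
$e$ (at most one letter, we may assume) and then add the $\Z$-component of $e$.

For (iii), add $1$ to the new counter after each letter, and allow it to be
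decreased only in a new terminal state which cannot be left.
\end{proof}

The strong case of the next lemma is a variant of Zetzsche's simulation of
grammars by free products with $B$ \cite{Z21}.

\begin{lemma}\label{closure}
Let $x$ be a branching node. If $x$ is strong then $F_1(N_x)$ is closed under
$\Alg$, and otherwise $F_c(N_x)$ is closed under $\Alg$. In particular the class
concerned contains the context-free languages.
\end{lemma}
\begin{proof}
Given a grammar, take disjoint automata for its languages of right-hand sides, and
one further edge, from a new initial state to a new terminal state, reading the
start symbol. Assume that edges reading non-terminals have value $1$, and number
them $e=1,2,\dots$. If $e$ reads $X$, replace it by \emph{entry} edges from its
start to the initial states of the automata for $X$, and \emph{exit} edges from
their terminal states to its end. We shall give these edges values so that an
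entry followed by the corresponding exit has value $1$. Every generated word is
then accepted.

Suppose $x$ is strong. Write $N_x=H_1*H_2$, with $p,q$ belonging to a $B$-vertex
of $H_1$, and let $a,\bar a$ be the generators of a vertex of $H_2$. By
Theorem~\ref{known}(iii) we may assume that each automaton is over $H_1$ or $H_2$.
For an automaton over $H_1$, let entries have value $pa^e$ and exits $\bar a^eq$.
For one over $H_2$, use $pa^ep$ and $q\bar a^eq$. In an accepting path, consider
the first exit and the last entry before it. By Lemma~\ref{permanent}, the path
between them has value $1$ and they have the same number $e$. Replace this part of
the path by the edge $e$, and repeat. This yields a derivation of the word read.

Suppose $x$ is not strong. Then $G=N_x$ is a free product of non-trivial
torsion-free groups. It therefore contains the free product of any finite number
of copies of itself, and so contains $G*F$, where $F$ is free on generators $c_e$.
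Use clocked automata, and give entries value $c_e$ and exits value $c_e^{-1}$. In
any path of value $1$ which uses entries or exits, some two consecutive ones
cancel and enclose a path of value $1$. They cannot be an exit followed by an
entry, since the enclosed path would lead from the end of $e$ to its start. So we
may contract as before, until the path lies in one of the original automata. This
shows both that accepted words are generated and that the new automaton is clocked.

Finally, both classes contain the finite languages, the second by
Lemma~\ref{product}(iii).
\end{proof}

Give every false fork a second $B$-vertex as a child, and let $N'_v$ denote the
monoids for this larger tree. For a finitely generated monoid $H$, let $W(H)$ be
the language of words $u\#v^{\rm rev}$ such that $u=v$ in $H$.

\begin{proposition}\label{upper}
$F_{Rat}(M(\Gamma))\subseteq F_1(N'_o)$.
\end{proposition}
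\begin{proof}
Every language in $F_{Rat}(H)$ is a rational transduction of $W(H)$, so it
suffices to show, upwards from the leaves, that $W(N_v)\in F_1(N'_v)$. This is
clear if $N_v$ is a group, and the property clearly passes to direct products with
$\Z$. There remains the case of a strong fork $v$. Here $F_1(N'_v)$ is closed
under $\Alg$ by Lemma~\ref{closure}. It contains $W(H)$ for each free factor
$H=M_w\times N_w$ of $N_v$, by induction or because $W(B)$ is context-free.

Now argue as in \cite{BCP,NB}. Take the rule $S\to\#$, the rules
$S\to uSv^{\rm rev}$ for $u=v$ in a factor, and the rules $Y\to u$ for $u=1$ in a
factor, and allow copies of $Y$ to be inserted anywhere in their right-hand sides.
This is a grammar over $F_1(N'_v)$. By the normal form theorem for free products
it generates $W(N_v)$.
\end{proof}

\begin{theorem}\label{sufficient}
If $\Gamma$ is tame and has a proper folding $f$, then
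$F_{Rat}(M(\Gamma))=F_1(M(\Gamma))$.
\end{theorem}
\begin{proof}
If $o$ is not strong then $N'_o=N_o$, so assume it is. Let $x$ be $o$ or a fork.
Say that $x$ \emph{has room} if $fx$ is not strong and
$\delta(fx,fy)\geq d(y)-d(x)$ for all leaves $y$ below $x$. We prove the following
for $H=N'_x$, working upwards.
\begin{itemize}
\item[(a)] $F_1(H)\subseteq F_1(N_{fx})$.
\item[(b)] If $x$ has room then $F_1(H)\subseteq F_c(N_{fx})$.
\item[(c)] If neither $x$ nor $fx$ is strong then $H$ embeds in $N_{fx}$.
\end{itemize}
Statement (a) for $x=o$ gives the theorem, by Proposition~\ref{upper}.

First let $H$ be the free factor of $N'_x$ given by one child. If the child is a
leaf then $H$ is $B$ or $\Z$ and $fx$ is branching, so (a)--(c) hold by
Lemma~\ref{closure}. Otherwise let $y$ be the first special node at or below the
child, and put $m=d(y)-d(x)$ and $m^*=d(fy)-d(fx)\geq m$.

If $y$ is a fork then $H=\Z^m\times N'_y$, and $N_{fx}$ contains
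$\Z^{m^*}\times N_{fy}$. Induction and Lemma~\ref{product}(i) give (a) and (c). For
(b), either $m^*>m$ and Lemma~\ref{product}(iii) applies, or $y$ has room and
Lemma~\ref{product}(ii) applies.

If $y$ is a tip then $H=\Z^m$. If $fy$ is a tip then $N_{fx}$ contains $\Z^{m^*}$,
and $m^*>m$ when $x$ has room. If not, the parent $w$ of $fy$ is branching and
$N_{fx}$ contains $\Z^{m^*-1}\times N_w$. As $F_1(\Z)$ consists of context-free
languages, Lemmas~\ref{product} and \ref{closure} give (a)--(c) in both cases.

If $x$ is not a fork there is only one factor. Otherwise $fx$ is branching, and we
combine the factors using Theorem~\ref{known}(iii) and Lemma~\ref{closure}. This
gives (b), and gives (a) when $fx$ is strong. Statement (c) holds because $N_{fx}$
contains free products of copies of itself. If $fx$ is not strong, then either $x$
is strong, and so has room, or it is not. Thus (a) follows from (b) or (c).
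\end{proof}

\section{Loops and Linear Inequalities}\label{loops}

In this section $\Gamma$ is any transitive forest, and $A$ is an
$M(\Gamma)$-automaton accepting a language $L$. We assume that each edge reads at
most one letter and has as value a generator or $1$, and that each state carries
an \emph{idle} loop labelled $(1,\epsilon)$.

Consider \emph{slots} $1,\dots,r$, where slot $j$ has as its ends the
\emph{points} $j-1$ and $j$. The points of a set of slots are the ends of its
members. A \emph{layout} is a tree of non-empty sets of slots, called
\emph{regions}, each having a node as its \emph{type}. At the top is the set of
all slots, of type $o$. A region $R$ of type $v$ is partitioned into \emph{parts}
as follows.
\begin{itemize}
\item If $v$ is a leaf, the parts are the single slots.
\item If $v$ has one child $w$, the only part is $R$, viewed as a new region of
type $w$.
\item If $v$ is branching, the partition is non-crossing. Each part is either a
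region whose type is a child of $v$, or a set of two slots called a \emph{pair}.
\end{itemize}
We write $S\geq R$ if $S$ is $R$ or an ancestor of $R$, and is not the top region.
We put $b(R)=b(v)$ and $z(R)=z(v)$.

\begin{lemma}\label{layout}
Let $w_1,w_2,\dots\in L$. There are a layout and an accepting path $e_0\cdots e_r$
for one of these words such that, along a subsequence, $w_n$ has an accepting path
\[\rho_n=e_0\lambda_{n,1}e_1\cdots\lambda_{n,r}e_r\]
in which the $\lambda_{n,j}$ are closed paths, and the following hold. For a
region $R$ of type $v\neq o$, put
$\phi_{R,n}(i)=\sum_{j\in R,\,j\leq i}\deg_v\lambda_{n,j}$.
\begin{itemize}
\item[(i)] If $j\in R$, and $s<t$ are points of $R$, then $\lambda_{n,j}$ and
$\rho_n(s,t)=\lambda_{n,s+1}e_{s+1}\cdots\lambda_{n,t}e_t$ have values in
$U_v\times N_v$. Moreover $\deg_v\rho_n(s,t)$ differs from
$\phi_{R,n}(t)-\phi_{R,n}(s)$ by a constant.
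\item[(ii)] Each $\phi_{R,n}(i)$ vanishes for all $n$ or for none. In the first
case we call $i$ a \emph{zero} of $R$. The point $r$ is a zero.
\item[(iii)] Let $I$ be a finite set of indices, and let $y_{n,j}$ $(n\in I)$ be
integers which agree on the two slots of each pair. Put
\[\psi_R(i)=\sum_{n\in I}\ \sum_{j\in R,\,j\leq i}y_{n,j}\deg_v\lambda_{n,j}.\]
Suppose that $\psi_R(r)=0$ for all $R$, and that $\psi_R(i)\geq0$ whenever $v$ is
a $B$-vertex and $i$ is a zero of $R$. Then for large $k$, inserting $k+y_{n,j}$
copies of each $\lambda_{n,j}$ $(n\in I)$ into slot $j$ of $e_0\cdots e_r$, in a
suitable order, gives an accepting path.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be the set of edges of $A$ decorated with vectors of natural numbers
indexed by the $B$-vertices. Compare two of these only if the edge is the same,
and then componentwise. This is a well-quasi-order. For a quasi-ordered set
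$X\supseteq E$ of \emph{atoms}, define the quasi-ordered set of \emph{$v$-terms}
over $X$ as follows.
\begin{itemize}
\item If $v$ is a leaf, they are the non-empty words over $X$. They are ordered by
subword embeddings which take each atom to one at least as large, the first to
the first and the last to the last.
\item If $v$ has one child $w$, they are the $w$-terms over $X$.
\item If $v$ is branching, a $v$-term consists of a child $w$ and a $w$-term over
$X$ enlarged by new atoms $(e,\tau,e')$, called \emph{$v$-triples}. Here
$e,e'\in E$, and the \emph{middle} $\tau$ is a smaller $v$-term over $X$. Terms
with the same $w$ are compared as $w$-terms. Write $\tau\preceq\tau'$ if $\tau$ is
less than or equal to $\tau'$ or to a middle of a $v$-triple nested in $\tau'$.
The $v$-triples are compared only with each other, componentwise, using $\preceq$
in the middle.
\end{itemize}

If $X$ is well-quasi-ordered then so are the $v$-terms. For leaves this is
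Higman's lemma. For branching $v$ we follow Nash-Williams \cite{NW}. Suppose there
is a $\preceq$-bad sequence, and take one whose members are successively of least
size. By minimality, the middles of the $v$-triples in its members are
well-quasi-ordered by $\preceq$. Hence all the atoms occurring are
well-quasi-ordered, and the result for the children of $v$ contradicts badness. So
$\preceq$ is a well-quasi-order, and a second application of the result for the
children proves the claim.

A term spells a word over $E$. The set of all its positions is a \emph{zone} of
type $o$. Each passage from a node to a child $w$ in the definition gives a zone of
type $w$. It consists of the positions of that $w$-term, omitting the middles of
$v$-triples for $v$ strictly above $w$. The zones immediately below a given zone
form a non-crossing partition of it.

Every accepting path can be padded with idle loops to spell an $o$-term in which
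each generator of $M_v$ lies in a zone of type $v$, and in each zone of type $v$
the generators from $M_v\times N_v$ multiply to $1$. Only branching nodes $v$ need
comment. A word with no generators from $N_v$ can be passed to any child. Any
other word with trivial $N_v$-component has a non-empty scattered subword of
generators from one free factor, of value $1$, such that the factors before,
between and after its letters have trivial $N_v$-component. We convert those
factors which are non-empty recursively, enclose each in idle loops to form a
triple, and pass the result to the appropriate child.

Descending through the zones, and cancelling those which a factor of the path
contains entirely, we obtain the following.
\begin{itemize}
\item[$(*)$] A factor whose two ends are ends of edges in a zone $Z$ of type $v$
has value in $U_v\times N_v$. Its component in $M_v\times N_v$ is the product of
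the components of its edges in $Z$.
\end{itemize}
The \emph{counter} of $Z$ is the running total of $\deg_v$ over its edges.
Decorate each edge with the current counters of the zones of $B$-vertex type which
contain it, using $0$ for the other entries.

Do this for an accepting path of each $w_n$, padded to have at least two edges.
One term, spelling $e_0\cdots e_r$, embeds in infinitely many others, and this
gives the factorisations $\rho_n$. By the definition of the order, each zone $Z$
is mapped into a zone $Z_n$ of the same type, with first and last positions
preserved. Also the outer edges of a $v$-triple are mapped to the outer edges of a
$v$-triple. Let the region of $Z$ consist of the slots with both ends in $Z$, and
discard it if it is empty. Each $v$-triple contributes the pair of slots on either
side of its middle. This defines a layout.

The gaps in $Z$ are middles of triples, so $Z_n$ meets $\lambda_{n,j}$ only when
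$j$ lies in the region $R$ of $Z$. By $(*)$, for $i\in Z$ the number
$\phi_{R,n}(i)$ is the amount by which the counter of $Z_n$ exceeds that of $Z$ at
$e_i$. This gives (i), and gives (ii) on a subsequence. For $B$-vertices, the
decorations ensure that $\phi_{R,n}\geq0$. Also, if $j<j'$ is the pair of a
$v$-triple, then the $N_v$-components of $\lambda_{n,j}$ and $\lambda_{n,j'}$
multiply to $1$. Indeed, the path between these loops has trivial $N_v$-component,
both with and without them.

For (iii), insert the loops in increasing order of $n$, except in the second slot
of a pair, where the order is reversed. We claim that for each zone, of type $v$
say, the $(M_v\times N_v)$-components of its edges and of the new contents of its
slots multiply to $1$. The case $v=o$ is what we want. Working upwards, the claim
for $N_v$ follows by cancelling lower zones and pairs, innermost first. The total
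of $\deg_v$ is $\psi_R(r)=0$.

It remains to show, for a $B$-vertex, that the counter never becomes negative. Its
excess over the original counter at the point $i$ is
$k\sum_{n\in I}\phi_{R,n}(i)+\psi_R(i)$, which is non-negative for large $k$. The
loop $\lambda_{n,j}$ is safe if it starts with excess at least $\phi_{R,n}(j-1)$,
or equivalently ends with excess at least $\phi_{R,n}(j)$. If $j-1$ is a zero, no
loop in slot $j$ lowers the excess, so all are safe. If $j$ is a zero, no loop
raises it, and again all are safe. Otherwise the excess between successive loops
is at least $k-O(1)$.
\end{proof}

Now let certain input letters be \emph{markers}, and suppose all the $w_n$ have
the same sequence of markers. These divide the words into \emph{segments}, and the
loops $\lambda_{n,j}$ read no markers. A \emph{weight} is a rational linear
function of the numbers of occurrences of the other letters in the various
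segments. It is \emph{valid} if it vanishes on every $w_n$ and is non-negative on
every word of $L$ with the same marker sequence. A weight $c$ is \emph{exact} if
$c$ and $-c$ are valid. For a set $J$ of slots, let $c_n(J)$ be the total weight
read by the loops $\lambda_{n,j}$ with $j\in J$.

A \emph{cut} of a region $R$ is an interval of slots $(s,t]$, where $s<t$ are
points of $R$, which meets $R$ in a union of parts. The smallest interval
containing a part is a cut, and so is each gap in a part. Hence \emph{if two slots
of $R$ lie in different parts, some cut of $R$ separates them}, that is, contains
exactly one of them. In a region of leaf type, any two points bound a cut.

\begin{proposition}\label{duality}
Let $c$ be a valid weight. For the regions $S$ below the top there are
non-increasing functions $\mu_S:\{0,\dots,r\}\to\Q$, constant when the type of $S$
is a $\Z$-vertex, such that
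\begin{equation}\label{cutformula}
c_n(J)=\sum_{S\geq R}\bigl(\mu_S(t)\phi_{S,n}(t)-\mu_S(s)\phi_{S,n}(s)\bigr)
\end{equation}
for every $n$ and every cut $J=(s,t]$ of every region $R$. Moreover
$\mu_S(i)=\mu_S(i+1)$ unless $i$ is a zero of $S$.
\end{proposition}
\begin{proof}
Choose a finite set $I$ such that the tuples
$(c_n(\{j\}),\phi_{S,n}(j))_{j,S}$ for $n\in I$ span those for all $n$. The path
in Lemma~\ref{layout}(iii) reads a word of weight $\sum y_{n,j}c_n(\{j\})$. So this
linear form is non-negative on the rational polyhedral cone of arrays $y$
described there. By Farkas' lemma, on arrays which agree on pairs it equals
\[\sum_S\Bigl(\nu_S\psi_S(r)+\sum_i\nu_{S,i}\psi_S(i)\Bigr).\]
The coefficients are rational, $\nu_{S,i}\geq0$, and $\nu_{S,i}=0$ unless $S$ has
$B$-vertex type and $i$ is a zero of $S$. Put
$\mu_S(j)=\nu_S+\sum_{i\geq j}\nu_{S,i}$. Comparing coefficients gives
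\[c_n(\{j\})=\sum_S\mu_S(j)\bigl(\phi_{S,n}(j)-\phi_{S,n}(j-1)\bigr)\]
when $j$ is in no pair, and gives the sum of the two such equations for each pair.
These equations hold for $n\in I$, and hence for all $n$.

Since the partitions are non-crossing, every pair, and every region other than $R$
and its ancestors, is contained in $J$ or disjoint from it. We may therefore sum
over $j\in J$. The sums telescope because
$\mu_S(j)\phi_{S,n}(j-1)=\mu_S(j-1)\phi_{S,n}(j-1)$, and regions contained in $J$
or disjoint from it contribute nothing.
\end{proof}

We shall mostly use a limiting form of this result. Take finitely many weights,
each a difference of valid weights, and call them \emph{coordinates}. Let
$\gamma_n(J)$ be the vector of their values $c_n(J)$. Let $\gamma$ be a closed
polygon, starting at $0$, whose $i$th side is traversed during the times
$[i-1,i]$ and corresponds to the $i$th non-empty segment. The words $w_n$
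\emph{trace} $\gamma$ if these segments have lengths tending to infinity, and the
prefix ending a proportion $\theta$ of the way through the $i$th has coordinates
$n\gamma(i-1+\theta)+o(n)$, uniformly.

On a subsequence, each $e_i$ is then traversed at a limiting time, which we call
the time of the point $i$. Each side is divided into slots, some perhaps of
duration zero. For $J=(s,t]$, the limit $\gamma(J)=\lim\gamma_n(J)/n$ is the
displacement of $\gamma$ between the times of $s$ and $t$.

Applied to the coordinates, \eqref{cutformula} expresses $\gamma_n(J)$ with
rational vectors $u_S(i)$ in place of $\mu_S(i)$. For $S$ of $\Z$-vertex type,
$u_S$ is constant. Let $K(R)$ be the real span of these constant vectors over
$S\geq R$, so that $\dim K(R)\leq z(R)$. The \emph{hull} of a real vector is the
smallest subspace defined over $\Q$ which contains it. The dimension of the hull
is the \emph{rank} of the vector, and equals the dimension of the $\Q$-span of its
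entries.

\begin{corollary}\label{cuts}
Let $J$ be a cut of $R$, and put $b=b(R)$ and $z=z(R)$.
\begin{itemize}
\item[(i)] $\gamma(J)$ lies in the span of $K(R)$ and $2b$ rational vectors. If
$R$ has leaf type and $J$ is one of its slots, then $b$ vectors suffice.
\item[(ii)] If $b\geq1$, then the values at $\gamma(J)$ of the exact combinations
of coordinates span a $\Q$-space of dimension less than $2b+z$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is immediate from Proposition~\ref{duality}. For (ii),
\eqref{cutformula} expresses the sequence $(c_n(J))_n$ in terms of $2b+z$ fixed
sequences. These are $\phi_{S,n}(t)-\phi_{S,n}(s)$ for $\Z$-vertices, and
$\phi_{S,n}(s)$ and $\phi_{S,n}(t)$ for $B$-vertices. If they are linearly
dependent we are done. Otherwise the coefficients are unique. For exact $c$ the
inequality $\mu_S(s)\geq\mu_S(t)$ holds for both $c$ and $-c$, so it is an
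equality, and $b+z$ sequences suffice.
\end{proof}

\section{Forests Which Are Not Tame}\label{wild}

If a transitive forest is not tame, then either some branching node has $b\geq1$
or some leaf has $b\geq2$. In each case we shall use zero tests to contradict
Corollary~\ref{cuts}(ii).

Choose a node, and call the vertices on the path to it \emph{counters}. A
\emph{schedule} is a list of instructions to \emph{load}, \emph{unload} or
\emph{test} vertices. It defines an automaton as follows. To load or unload $v$ is
to read a segment consisting of a positive power of $p_v$ or $q_v$ respectively,
multiplying the register by the square of each letter. Segments are separated by
markers. To test $v$ is to multiply by $q_vp_v$. In our schedules, loads and unloads
of a counter alternate, and each $B$-counter is tested once, between an unload and
a load. The target is the product of the elements $q_vp_v$ over the $B$-counters.
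To \emph{renew} a counter is to unload it and load it again.

Loads are matched with unloads to form \emph{arcs}. The weight of an arc is the
length of its load minus the length of its unload. Choose positive reals
$x_\alpha$, one for each arc, linearly independent over $\Q$. Let both segments of
the arc $\alpha$ have length $\lceil nx_\alpha\rceil$ in $w_n$.

By Lemma~\ref{test}, every initial sum of the arcs of a $B$-counter is valid, and
the sum of its arcs before the test and the sum of those after it are both exact.
The sum of the arcs of a $\Z$-counter is exact. We take this sum as one coordinate
for each $\Z$-counter, and take every other arc as a coordinate by itself. The
words $w_n$ then trace a polygon $\gamma$.

\begin{theorem}\label{wildone}
If some branching node $v$ has $b(v)\geq1$, then a language outside
$F_1(M(\Gamma))$ is accepted with a singleton target set.
\end{theorem}
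\begin{proof}
Choose such a $v$ with $2b(v)+z(v)$ greatest. Put $C=2h+2$ and $D=(2h+5)C$, and let
$k$ be large. A \emph{push} loads one of two fixed children of $v$, the two being
used alternately. A \emph{pop} is the unload matching the latest unmatched push.
The \emph{level} is the number of pushes minus the number of pops, interpolated
linearly along sides. The schedule is as follows.
\begin{itemize}
\item Load every counter.
\item Push $k$ times, renewing a fixed $B$-counter $a$ at each level which is an
even multiple of $D$.
\item Unload every counter. Then test and load every $B$-counter.
\item Pop $k$ times, renewing $a$ at each level which is an odd multiple of $D$.
\item Unload every $B$-counter.
\end{itemize}
Mapping to a free group shows that the arc of each push is exact. Suppose the
language lies in $F_1(M(\Gamma))$, and apply Section~\ref{loops}. For any cut $J$,
the rank of $\gamma(J)$ is at most $2h$, so the levels of its ends differ by at
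most $C$.

Say that a set of slots \emph{covers} $[\alpha,\beta]\subseteq[0,k]$ if it has a
point of level at most $\alpha$ and one of level at least $\beta$. Say that a cut
\emph{crosses} this interval if it begins during the pushes and ends during the
pops, with both ends at levels in $(\alpha,\beta)$.

We claim that if a region $R$ covers $[\alpha,\beta]$, where $\beta-\alpha\geq5C$,
and no cut of $R$ crosses it, then some part of $R$ is a region covering
$[\alpha+C,\beta-C]$. Take $j\in R$ with an end of level at least $\beta$. Any cut
containing $j$ is either \emph{low}, with both ends at levels at most $\alpha+C$,
or \emph{high}, with both at least $\beta-C$. The smallest interval containing $R$
is low. A minimal low cut containing $j$ is not a concatenation of two cuts, since
each would share an end with it. It is therefore the smallest interval containing
some part $P$. Either $j\in P$, or $j$ lies in a gap of $P$, which must be high. So
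$P$ covers $[\alpha+C,\beta-C]$. The levels of the points of a pair or single slot
differ by at most $C+2$, so $P$ is a region, as claimed.

We now descend from the top region, which covers $[0,k]$. Nodes with one child
require no argument. Let $R$ have branching type and cover an interval of length
$\ell$.

Suppose $b(R)=0$. The vectors $\gamma(J)$, for cuts $J$ of $R$, span a space of
dimension at most $h$, and each is non-zero on at most two arcs of $a$. So at most
$2h$ arcs of $a$ occur in them altogether. Renewals on the way up and on the way
down are more than $C$ levels apart. Hence at one end of any crossing cut some arc
of $a$ is loaded, and this arc occurs in $\gamma(J)$. Each arc of $a$ lasts for at
most $2D$ levels. Avoiding these levels, we find a subinterval of length at least
$\ell/(2h+1)-2D$ which no cut crosses, and we apply the claim. If $k$ is large
enough, the interval keeps length at least $2D$ through all such steps.

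On first reaching a region with $b(R)\geq1$, shrink the interval to one of the form
$[iD,(i+1)D]$. On a cut crossing it, the $2b(v)+z(v)$ exact weights of the counters
take values $\pm x_\alpha$ for distinct arcs. By Corollary~\ref{cuts}(ii) and the
choice of $v$, no region of branching type with $b\geq1$ has such a cut. So we
continue, losing at most $2C$ in length at each step. We arrive at a region of leaf
type covering an interval longer than $C$. This is impossible, since any two of its
points bound a cut.
\end{proof}

\begin{theorem}\label{wildtwo}
If every branching node has $b=0$ and some leaf has $b\geq2$, then a language
outside $F_1(M(\Gamma))$ is accepted with a singleton target set.
\end{theorem}
\begin{proof}
Choose a leaf with $(b,z)$ lexicographically greatest, and order its counters with
the $B$-counters first. The schedule loads all counters in order, performs $k$
\emph{rounds}, each renewing all counters in order, and then unloads them in order.
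The tests are made during the renewals of the middle round. Suppose the language
lies in $F_1(M(\Gamma))$.

Let $\gamma'$ be the projection of $\gamma$ to the arcs of $B$-counters, numbered
in order of loading. At any time the non-zero arcs form an interval of at most $b$
numbers. Both its ends move only upwards, and since $b\geq2$ it is non-empty from
the first load to the last unload of these arcs. So apart from pauses, $\gamma'$ is
a simple closed curve. Call a slot \emph{active} if $\gamma'$ moves during it. A
cut with $\gamma'(J)=0$ cannot separate two active slots.

We first find a region of leaf type containing all active slots of many
consecutive rounds. Suppose a region $R$ of branching type has this property for
$\ell$ rounds. As $b(R)=0$, at most $2bh$ arcs occur in the vectors $\gamma'(J)$
for cuts $J$ of $R$. Among these rounds there are at least $\ell/(2bh+1)-4$
consecutive ones during which these arcs, and their neighbours in the numbering,
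are zero. Suppose a cut has an end in these rounds. Its two ends agree on the arcs
which are non-zero there, and on their neighbours, so $\gamma'(J)=0$. Hence the
active slots of these rounds lie in one part, which must be a region. For large
$k$ we thus reach a region $R$ of leaf type containing the active slots of $4g$
consecutive rounds, where $g=h+1$.

The starts of $2g$ of these rounds bound disjoint cuts $J_1,\dots,J_g$ of $R$. The
vector $\sum\gamma(J_i)$ has $2gb+z$ non-zero entries, and they are independent
over $\Q$. Its hull $X$ is therefore the corresponding coordinate subspace. By
Corollary~\ref{cuts}(i), $X$ lies in the span of $K(R)$ and $2g\,b(R)$ vectors, so
\[2gb+z\leq2g\,b(R)+z(R).\]
By the choice of $g$ and of $(b,z)$, this forces $b(R)=b$ and $z(R)=z$. Equality of
dimensions now gives $K(R)\subseteq X$. The other $2g$ rounds involve different
arcs, so every vector of $K(R)$ vanishes on all arcs of $B$-counters.

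Consequently $\gamma'(J)=0$ for every cut of every ancestor of $R$ of branching
type. So $R$ contains every active slot, and the middle round is spanned by a cut
of $R$. On this cut the $2b+z$ exact weights take independent values, contrary to
Corollary~\ref{cuts}(ii).
\end{proof}

\section{Tame Forests}\label{tame}

We now prove the converse of Theorem~\ref{sufficient}. Let $\Gamma$ be tame. If
there is no false fork then the identity is a proper folding, so we assume there is
one. In particular $o$ is strong. We shall define a language which imitates the
whole tree, and extract a folding from any automaton accepting it.

For a tip $y$, let $x$ be the lowest strong fork above $y$. It exists and is
branching, since $y$ and any $B$-vertex are distinct leaves. Fix a $B$-vertex $v'$
below $x$, and a child $v''$ of $x$ which is neither $v'$ nor above it. A
\emph{call} for $y$ is a word $[_y\,u\,]_y$, where the brackets are markers and $u$
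consists of markers $\$$ and generators of $U_x$ and $M_{v''}$. The call
\emph{belongs} to $x$. It is \emph{wrong} if its generators from $M_{v''}$ do not
multiply to $1$. Define \emph{$v$-blocks} as follows.
\begin{itemize}
\item If $v$ is a leaf, a $v$-block is any product of markers $\$$, generators of
$U_v$ and, if $v$ is a tip, calls for $v$.
\item If $v$ is a fork, a $v$-block consists of $2h+1$ rounds. A round consists of
one $w$-block for each child $w$, in a fixed order, each followed by a marker. We
call these the \emph{child blocks}.
\item Otherwise, a $v$-block is a block of the only child of $v$.
\end{itemize}
A call belonging to $x$ counts as part of the surrounding blocks of $x$ and of its
ancestors. It merely \emph{interrupts} the blocks of lower nodes.

The $o$-blocks form a regular language. We evaluate them in $M(\Gamma)$ by squaring
each generator and giving the markers the following values. The brackets $[_y$ and
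$]_y$ have values $p_{v'}$ and $q_{v'}$. At a branching node, the marker after a
$w$-block has value $p_w$. At a false fork with child $w$, the marker after the
first round has value $q_wp_w$. Other markers have value $1$. The \emph{skeleton}
is the $o$-block in which all leaf blocks are empty. Let $L$ be the set of
$o$-blocks with the same value as the skeleton. It is accepted with a singleton
target set.

\begin{lemma}\label{blocks}
An $o$-block lies in $L$ if and only if
\begin{itemize}
\item[(i)] no call is wrong;
\item[(ii)] if $v$ is a vertex other than the child of a false fork, the generators
of $M_v$ in each $v$-block multiply to $1$; and
\item[(iii)] in each block of a false fork with child $w$, the generators of $M_w$
multiply to $1$ over the first round, and over the other rounds together.
\end{itemize}
\end{lemma}
\begin{proof}
Sufficiency follows by working upwards. For necessity we show, working downwards,
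that each $v$-block has the same component in $M_v\times N_v$ as in the skeleton,
stopping at false forks. This gives (ii), and Lemma~\ref{test} gives (iii).

Let $x$ be branching. In the skeleton, the $N_x$-component of an $x$-block has one
syllable for each child block, and the syllable for a $w$-block has $\deg_w=1$. By
Lemma~\ref{permanent}, a wrong call belonging to $x$ would leave a syllable in
$M_{v''}$ of even degree. So these calls are not wrong, and contribute nothing to
$N_x$. The child blocks with their markers give exactly as many factors as the
normal form has syllables, so they equal those syllables. Multiplying on the right
by $q_w$ removes the marker.
\end{proof}

We now construct a polygon $\gamma$, depending on an integer $T$. There is one
coordinate for each block of each vertex $v$, counting the letters $p_v$ minus the
letters $q_v$ in that block. There is one for each call, counting the letters of
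$v''$ in the same way. Each coordinate is zero before and after its block or call,
and constant during interruptions.

A call, or a block of a leaf which is not a tip, has two sides. On these its own
coordinate rises to a positive height and returns to $0$.

For tips, fix a simple closed polygon $\Pi$ in $\R^2$, starting at $0$, with
rational corners and no two sides parallel. We require it to contain $T$ disjoint
\emph{turns}, avoiding its first and last sides. A turn is a sequence of $2h+3$
consecutive sides, three of which positively span $\R^2$. A double spiral will do.
A tip block has one side for each side of $\Pi$, and a call is inserted between two
sides of each turn. If the tip lies $m\geq2$ steps below the nearest fork, the
coordinates of these $m$ vertices follow $\Theta\Pi$, where $\Theta$ is an
$m\times2$ matrix chosen for that block.

Every remaining coordinate may be given any values at the interior corners of its
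block. These values, the heights and the entries of the matrices are the
\emph{parameters}. We choose them algebraically independent over $\Q$, and so that
the following holds.
\begin{itemize}
\item[$(\dagger)$] No non-zero rational combination of the coordinates of the
blocks containing a turn is non-decreasing on all sides of that turn.
\end{itemize}
To achieve this, let the freely chosen coordinates be constant on the three
distinguished sides, and let them move along the positive and negative coordinate
axes on other sides of the turn. The sides then positively span the product of
their coordinate space with $\R^2$. This persists under small perturbations. It
implies $(\dagger)$, as the rows of $\Theta$ are independent over $\Q$.

Round the corners of $n\gamma$ down to integers, and spell each side by
interleaving the appropriate generators evenly, separating sides by markers. By
Lemma~\ref{blocks} this gives words $w_n\in L$, and they trace $\gamma$. All
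coordinates are exact, except those of children of false forks. Within a block of a
false fork, the initial sums of the latter are valid, and both the first of them
and the sum of the rest are exact. So Section~\ref{loops} applies.

The purpose of algebraic independence is to give all chords large rank.

\begin{lemma}\label{generic}
Let $\Delta$ and $\Theta$ be real matrices with $k$ columns. Suppose $\Theta$ has
$m$ rows, and its entries are algebraically independent over the field $\mathbb F$
generated by those of $\Delta$. Let $Y\subseteq\R^k$ be a subspace defined over
$\Q$, and put $\kappa=\dim(Y\cap\ker\Delta)$. Then $(\Theta\xi,\Delta\xi)$ has rank
at least $m+1-\kappa$ for every non-zero $\xi\in Y$.
\end{lemma}
\begin{proof}
Let $\Delta\xi$ have rank $a$, and let the whole vector have rank $a+m-l$. The
preimage $Y_0$ in $Y$ of the hull of $\Delta\xi$ is defined over $\mathbb F$, and
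has dimension at most $a+\kappa$. There are $l$ relations
$(\alpha_i\Theta+\beta_i\Delta)\xi=0$ with rational rows $\alpha_i,\beta_i$ and the
$\alpha_i$ linearly independent. In a basis of $Y_0$ over $\mathbb F$, the
coefficients of these $l$ forms are algebraically independent. The forms have a
common non-trivial zero, so $l<\dim Y_0\leq a+\kappa$.
\end{proof}

For a block $Q$, let $\gamma_Q$ be the projection of $\gamma$ to the coordinates of
$Q$ and of the blocks and calls which are part of $Q$. It moves only on the sides
of $Q$, and we view it as a closed curve parametrised by those sides.

\begin{lemma}\label{chords}
Let $y$ be a fork or tip, and let the nearest special node $x$ strictly above it be
$m$ steps away. Let $Q$ be a block of the child of $x$ leading to $y$. Put $m'=m$
if $y$ is a fork, and $m'=m-1$ if $y$ is a tip. Then the displacement of $\gamma_Q$
between two distinct points of its parameter circle has rank at least $m'$, and
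each of its sides has rank at least $m'+1$.
\end{lemma}
\begin{proof}
For a tip, apply Lemma~\ref{generic} with $\Delta=0$. Take $Y$ to be $\R^2$, or the
line parallel to a side of $\Pi$.

For a fork, consider the simple closed polygon through $0$ and the standard basis
vectors of $\R^k$, where $k$ is the number of interior corners of $Q$. Then
$\gamma_Q$ is its image under $(\Theta,\Delta)$, where $\Theta$ gives the
coordinates of the $m$ vertices from the child of $x$ down to $y$, and $\Delta$
gives the rest. Choose sides containing the two points, and let $Y$ be spanned by
the differences of their ends.

Each side moves a coordinate peculiar to its own leaf block or call, and no two
sides of $\Theta'\Pi$ are parallel for any of the tip matrices $\Theta'$. So
$\Delta$ kills no side, and takes non-adjacent sides to independent vectors. Since
$\dim Y$ is $1$, $2$ or $3$ according as the sides are equal, adjacent or neither,
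we have $\kappa=0$ in the first case and $\kappa\leq1$ in the others.
\end{proof}

One further lemma will determine the number of turns.

\begin{lemma}\label{radical}
Let $\Lambda$ be a semilinear submonoid of $\Z^d$, and let $I\subseteq\Lambda$
satisfy $I+\Lambda\subseteq I$. Let $\sqrt I$ be the set of elements of $\Lambda$
with a positive multiple in $I$. For all large $T_0$, every sum of $T_0$ elements
of $\sqrt I$ lies in $I$.
\end{lemma}
\begin{proof}
By Dickson's lemma, $\sqrt I$ is covered by finitely many sets
$\xi+\N P\subseteq\Lambda$ with $\xi\in\sqrt I$. If $k\xi\in I$, then a sum of
$k+1$ elements of $\xi+\N P$ lies in $k\xi+\Lambda\subseteq I$. Now use the
pigeonhole principle.
\end{proof}

\begin{theorem}\label{necessary}
If $L\in F_1(M(\Gamma))$ then $\Gamma$ has a proper folding.
\end{theorem}
\begin{proof}
Let $A$ accept $L$, and let $v$ be a tip, so that $U_v=\Z^{d(v)}$. The elements of
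$U_v$ which are values of paths between two given states form a semilinear set.
This follows from Theorem~\ref{known}(ii), applied to an automaton which follows
such a path silently and then reads and multiplies by generators of $U_v$. For a
given state, let $\Lambda$ be the monoid of values in $U_v$ of closed paths at that
state. Let $I$ be the set of values in $U_v$ of those closed paths which read a word
containing a wrong call. Choose $T_0$ to satisfy Lemma~\ref{radical} for all tips
and states. Choose $T$ greater than $T_0$ times the number of states, and apply
Section~\ref{loops} to the resulting polygon. The \emph{active slots} of a block are
the slots of positive duration on its sides.

\medskip
\emph{Construction of a map $f$.} For $x$ equal to $o$ or a fork, we shall choose a
node $fx$, an $x$-block $Q_x$, and a region $R_x$ of type $fx$ containing the active
slots of $Q_x$. We start with $fo=o$ and work downwards.

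Say that a vector \emph{involves} a child block $Q$ of $Q_x$ if it is non-zero on
some coordinate of $\gamma_Q$. Call $Q$ \emph{good} if it is involved in no vector
of $K(R_x)$ which involves at most two child blocks. Since $\dim K(R_x)\leq h$, at
most $2h$ child blocks are not good, and if $x=o$ all are good. So each child of $x$
has a good block $Q$. We shall use the following consequence.
\begin{itemize}
\item[$(\ddagger)$] If $J$ is an interval of slots, and $\gamma(J)$ lies in the span
of $K(R_x)$ and $i$ rational vectors, then $\gamma_Q(J)$ has rank at most $i$.
\end{itemize}
Indeed, the hull of $\gamma(J)$ involves at most two child blocks. Its intersection
with $K(R_x)$ has codimension at most $i$ in it, and does not involve $Q$.

If the child is a leaf $y$, let $fy$ be any leaf below $fx$. Otherwise let $y$, $m$
and $m'$ be as in Lemma~\ref{chords}. Suppose the active slots of $Q$ lie in a
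region $R$ which is $i<m'$ steps below $R_x$ and has $b(R)=0$. By $(\ddagger)$ and
Lemma~\ref{chords}, no cut of $R$ separates two of them. There are at least three,
so they lie in one part which is a region. Its type is not a $B$-vertex, for then
Corollary~\ref{cuts}(i) and $(\ddagger)$ would give the sides of $\gamma_Q$ rank at
most $i+1\leq m'$. So we reach such a region $R$ exactly $m'$ steps below $R_x$.

If $y$ is a fork, continue downwards through only children until the type is a fork
or a leaf. It cannot be a leaf, since then all sides of $Q$ would lie in a space of
dimension at most $h$, whereas sides from its $2h+1$ rounds are independent. Let
$R_y$ be the region reached, let $fy$ be its type, and let $Q_y$ be $Q$ viewed as a
$y$-block.

If $y$ is a tip, then the type of $R$ is not a leaf, by $(\ddagger)$ and the rank of
the sides. Let $fy$ be any leaf below it. If $fy$ is a tip exactly $m$ steps below
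$fx$, then it is the only child of the type of $R$. In that case the active slots of
$Q$ lie in a region $R_y$ of type $fy$.

We have defined a map $f$ which fixes $o$, preserves forks, leaves and strict order,
and does not decrease differences of depth along paths.

\medskip
\emph{If $y$ is a fork and $fy$ is a false fork, then $d(fy)>d(y)$.} Suppose the
depths are equal. The only part of $R_y$ is a region of leaf type with $b=1$ and
$z=d(y)$. It has a cut from an interior corner of the first child block of $Q_y$ to
an interior corner of the second. Consider the coordinates of the $d(y)$ blocks of
vertices containing $Q_y$, and those of the two child blocks. If $y$ is a false
fork, replace the last of these by the sum over all rounds after the first. These
$d(y)+2$ weights are exact. Their values on the cut are non-zero rational linear
forms in disjoint sets of parameters, contrary to Corollary~\ref{cuts}(ii).

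\medskip
\emph{The map $f$ is a folding.} Suppose $\delta(fx,fy)<\delta(x,y)$. Then the
differences of depth are equal, $fy$ is a tip, and $fx$ is not strong. Equality of
differences then holds at every step between $x$ and $y$. If $y$ were the child of a
fork then $fy$ would be too. So $y$ is a tip, and $x$ must be strong. Moreover
$x\neq o$, and we may replace $x$ by the lowest strong fork above $y$.

Write $U_{fy}=\Z^{d_0}\times\Z^{d_1}$, where $d_0=d(fx)$ and $d_1=d(y)-d(x)$. Let
$\pi$ be the projection to the second factor. The monoid $G=U_{fx}\times N_{fx}$ is
a group, in which $\Z^{d_0}$ is central. The active slots of the chosen $y$-block lie
in $R_y$. Its calls belong to $x$, so their slots of positive duration lie in $R_x$.

Let $Q$ be the good child block of $Q_x$ containing this $y$-block. Let $\sigma$ be
the projection to the $d_1$ coordinates of the blocks from $Q$ down to the
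$y$-block. Let $\mathbf u$ be the matrix with columns $u_S$ for $S\geq R_y$, and let
$Y$ be the space of rational vectors $\xi$ such that $\mathbf u\xi$ involves no
child block of $Q_x$ other than $Q$. As $Q$ is good, $\sigma\mathbf u$ vanishes on
$Y\cap\ker\pi$. So $\sigma\mathbf u=\Psi\pi$ on $Y$, for some rational
$d_1\times d_1$ matrix $\Psi$.

Take a side in a turn, and let $J=(s,t]$ run from its first active slot to its last.
Call $\rho_n(s,t)$ the \emph{piece} for that side, and let $\zeta_n\in U_{fy}$ be its
value. By \eqref{cutformula} and Lemma~\ref{layout}(i), we have
$\gamma_n(J)=\mathbf u\xi_n$ with $\zeta_n-\xi_n$ constant. The loops in $J$ read
nothing from other child blocks of $Q_x$, so $\xi_n\in Y$. Therefore
\begin{equation}\label{limit}
\Psi\pi(\zeta_n)/n\longrightarrow\sigma\gamma(J).
\end{equation}
By semilinearity we may pass to a subsequence on which $\zeta_n$ lies in a fixed set
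$\zeta+\N P_J$ of values of paths between the same two states. Absorbing bounded
coefficients into $\zeta$, we may assume that all coefficients of $\zeta_n$ are
positive. Do this for every side of every turn, and then fix a large $n$.

Let $P$ be the union of the sets $P_J$ over one turn. By \eqref{limit} and
$(\dagger)$, no non-zero rational functional is non-negative on $\Psi\pi(P)$. So this
finite set positively spans $\Q^{d_1}$. In particular $\Psi$ is invertible, and hence
$\pi(P)$ positively spans $\Q^{d_1}$.

By the choice of $T$, the first pieces of some $T_0+1$ turns start at the same state.
They mark off $T_0$ consecutive closed subpaths of $\rho_n$, each containing a whole
turn. Their values lie in the monoid $\Lambda$ for this state and the tip $fy$. We
claim that each value lies in $\sqrt I$.

Consider one of these closed paths, and the set $P$ for a turn in it. Its value is
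$\beta+\eta_0$, where $\eta_0$ is a combination of all elements of $P$ with positive
integer coefficients. By replacing pieces we obtain closed paths of every value in
$\beta+\N P$, in which the call of that turn is untouched. Choose $k\geq1$ and
$\eta\in\N P$ with $\pi(k\beta+\eta)=0$. Concatenating $k$ such paths gives a closed
path $\omega$ of value $k\beta+\eta$, which is central in $G$.

Write $\omega=\omega_1\lambda\omega_2$, where $\lambda$ is the loop in a slot of
positive duration on the first side of the call. By Lemma~\ref{layout}(i), all three
factors have values in $G$. So $\omega_2\omega_1\lambda$ has the same central value
as $\omega$, and the closed path
\[(\omega_1\omega_2)(\omega_1\lambda\lambda\omega_2)
=\omega_1(\omega_2\omega_1\lambda)\lambda\omega_2\]
has value $2(k\beta+\eta)$. It reads a wrong call, since $\lambda$ reads $p_{v''}$
but reads neither $q_{v''}$ nor a marker. Thus $2(k\beta+\eta)\in I$. For large $l$,
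\[l(\beta+\eta_0)=2(k\beta+\eta)+(l-2k)\beta+(l\eta_0-2\eta)\in I+\Lambda,\]
which proves the claim.

By Lemma~\ref{radical}, the concatenation of the $T_0$ closed paths can be replaced
by a closed path of the same value which reads a wrong call. The result is an
accepting path, contrary to Lemma~\ref{blocks}. So $f$ is a folding.

\medskip
\emph{A power of $f$ is proper.} Choose $k\geq1$ so that $g=f^k$ is idempotent. A fork
in the image of $g$ is periodic under $f$, so depth is constant on its orbit. We have
shown that it cannot then be a false fork. If the child $y$ of a false fork $x$ were
in the image, then $gx$ would be strictly above $gy=y$ and at least as deep as $x$.
This would give $gx=x$, which we have just excluded.
\end{proof}

\section{Graph Products of Polycyclic Monoids}\label{poly}

Recall that the polycyclic monoid $P_1$ is $B$. For $n\geq2$, the polycyclic monoid
$P_n$ is obtained from the free product of $n$ copies of $B$ by collapsing to a zero
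the ideal generated by the elements $p_iq_j$ with $i\neq j$.

Let $M$ be a graph product of polycyclic monoids of finite positive rank and copies
of $\Z$. Its \emph{expanded graph} $\Gamma$ is obtained by replacing each vertex
carrying $P_n$ with $n$ pairwise non-adjacent $B$-vertices, which inherit its
adjacencies. The other vertices become $\Z$-vertices. We can now state our main
theorem.

\begin{theorem}\label{main}
Let $M$ be a graph product of polycyclic monoids and infinite cyclic groups, with
expanded graph $\Gamma$. The following are equivalent.
\begin{itemize}
\item[(i)] $F_{Rat}(M)=F_1(M)$.
\item[(ii)] Every language accepted by an $M$-automaton with a singleton target set
lies in $F_1(M)$.
\item[(iii)] Either $\Gamma$ has an induced path or cycle on four vertices, or
$\Gamma$ is tame and has a proper folding.
\end{itemize}
In particular, it is decidable from the defining graph whether (i) holds.
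\end{theorem}
\begin{proof}
The natural surjection $M(\Gamma)\to M$ is obtained by collapsing the ideals just
described. Suppose the projection of an element to each of the free products
concerned lies outside the corresponding ideal. Then the element is identified with
no other. This applies to $1$, so $F_1(M)=F_1(M(\Gamma))$. Note also that in a
transitive forest the vertices replacing $P_n$, for $n\geq2$, are leaves with a
common parent.

Clearly (i) implies (ii). Suppose (iii) fails. Theorem~\ref{wildone},
\ref{wildtwo} or \ref{necessary} provides a language outside $F_1(M)$ which is
accepted over $M(\Gamma)$ with a singleton target. In the first two cases each
projection of the target is $1$ or some $q_vp_v$. In the third, each is a product of
generators $p_v$, since the generators $q_v$ in the value of the skeleton belong to
children of false forks. So the target is identified with no other element, and the
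same automaton accepts the same language over $M$. Thus (ii) fails.

Suppose (iii) holds. If $\Gamma$ is not a transitive forest then (i) follows from
Theorem~\ref{known}(i), since $M$ is finitely presented and so all languages in
$F_{Rat}(M)$ are recursively enumerable. Otherwise, $M$ is built from the tree in the
same way as $M(\Gamma)$, with free factors $P_n$ at certain strong forks. The language
$W(P_n)$ is context-free, because $P_n$ has a finite confluent monadic presentation
\cite{BJW}. So the proof of Proposition~\ref{upper} gives
$F_{Rat}(M)\subseteq F_1(N'_o)$, and the proof of Theorem~\ref{sufficient} gives
$F_1(N'_o)\subseteq F_1(M(\Gamma))=F_1(M)$.

Finally, there are only finitely many maps to test in (iii).
\end{proof}

Without infinite cyclic factors, the condition takes a simple form.

\begin{corollary}
Let $M$ be a graph product of polycyclic monoids. Then $F_{Rat}(M)=F_1(M)$ if and
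only if $F_1(M)$ is the class of context-free languages or the class of recursively
enumerable languages.
\end{corollary}
\begin{proof}
Here $\Gamma$ is tame exactly when it has no edges. It then has a proper folding
exactly when it has at least two vertices. These are precisely the cases in which
$F_1(M)$ is the class of context-free languages. Indeed, an edge yields the language
$\{a^ib^jc^id^j\mid i,j\geq0\}$, while $F_1(B)$ is a proper subclass of the
context-free languages. The result now follows from Theorems~\ref{main} and
\ref{known}(i), as equality is automatic in the recursively enumerable case.
\end{proof}

Direct products correspond to machines with independent counters and stacks.

\begin{corollary}
Let $M=B^b\times\Z^z\times P_2^k$. Then $F_{Rat}(M)=F_1(M)$ if and only if $b=0$ or
$k\geq2$.
\end{corollary}
\begin{proof}
We may assume $M$ is non-trivial. If $k\geq2$ then $\Gamma$ has an induced cycle on
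four vertices. Let $k\leq1$. If $b=0$ then $\Gamma$ is tame with no false fork. If
$b=1$ and $k=0$ then its only fork is false. In the remaining cases it is a
transitive forest which is not tame.
\end{proof}

We close with an example showing that the term $\frac12$ in the definition of a
folding cannot be omitted. Let $F$ be the free group of rank $2$. For a monoid $H$,
put $\widehat H=\Z\times((\Z\times H)*\Z^3)$.

\begin{corollary}
Rational target sets add no power over $\widehat B*\widehat{P_2}$, but do add power
over $\widehat B*\widehat F$.
\end{corollary}
\begin{proof}
In the first case, mapping the tree of $\widehat B$ into that of $\widehat{P_2}$ in
the obvious way, and fixing the latter, gives a proper folding. In the second, a
proper folding would have to take the top vertex $x$ of $\widehat B$ to the top vertex
$x'$ of $\widehat F$, which is not strong. The tip $y$ below $x$ has $\delta(x,y)=3$,
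whereas $\delta(x',y')\leq\frac52$ for every leaf $y'$ below $x'$.
\end{proof}

\end{document}
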